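\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Approximate current-vortex sheets]{A short proof of local existence\\ for approximate current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude equation of Hunter and Thoo describes a current-vortex sheet of 2D incompressible magneto-hydrodynamics close to the threshold of instability. Morando, Secchi and Trebeschi solved its Cauchy problem, under a pointwise stability condition, by the Nash--Moser method. We give an elementary proof of their theorem. The equation is rewritten as a $p$-system in which the square of the unknown is replaced by a bilinear Fourier multiplier. One inequality for this multiplier and one energy identity then give existence, uniqueness and persistence of regularity, for large data and with no loss of derivatives.
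\end{abstract}

\maketitle

\section{Introduction and main results}\label{int}

An ideal incompressible plasma of unit density moves in the plane according to the system of magneto-hydrodynamics (MHD)
\[
\partial_t{\bf u}+\nabla\cdot({\bf u}\otimes{\bf u}-{\bf B}\otimes{\bf B})+\nabla q=0,\qquad
\partial_t{\bf B}=\nabla\times({\bf u}\times{\bf B}),
\]
where the velocity $\bf u$ and the magnetic field $\bf B$ are divergence free and $q$ is the total pressure. In a \emph{current-vortex sheet}, $\bf u$ and $\bf B$ jump across a curve that is carried by the flow, while $\bf B$ stays tangent to the curve and $q$ stays continuous. A flat sheet between the states ${\bf u}^\pm=(U^\pm,0)$, ${\bf B}^\pm=(B^\pm,0)$ is linearly stable when
\[
|U^+-U^-|^2<2\left(|B^+|^2+|B^-|^2\right),
\]
and violently unstable when the inequality is reversed \cite{michael,syrovatskii}.

Close to the case of equality, Hunter and Thoo \cite{HT} found that the rescaled displacement $\varphi(t,x)$ of the sheet obeys, to leading order,
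\begin{equation}\label{eq}
\varphi_{tt}-\mu\varphi_{xx}=\Big(\frac12\HH[\phi^2]_{xx}+\phi\varphi_{xx}\Big)_x,\qquad \phi=\HH[\varphi].
\end{equation}
Here $\HH$ is the Hilbert transform in $x$, and the real constant $\mu$ measures the distance from the threshold. They also identified $\mu-2\phi_x>0$ as the condition for the linearization of \eqref{eq} to be hyperbolic. We take $x$ in the torus $\T$ and prescribe
\begin{equation}\label{id}
\varphi_{|t=0}=\varphi^{(0)},\qquad \partial_t\varphi_{|t=0}=\varphi^{(1)}.
\end{equation}

Local existence for \eqref{eq}, \eqref{id} is due to Morando, Secchi and Trebeschi \cite{MST1}. Their proof combines weighted and tame estimates for the linearized operator with a Nash--Moser iteration, and loses two derivatives. In \cite{MST2} they removed the loss for data small in $H^3\times H^2$, by an energy estimate for the nonlinear equation; the approximate solutions used there are still provided by \cite{MST1}. Continuous dependence on the data was added in \cite{MST3}.

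The purpose of this note is to prove the theorem of \cite{MST1} directly, in the stronger form below. We set
\[
X_s(T):=L^\infty(0,T;H^{s+1}(\T))\cap W^{1,\infty}(0,T;H^s(\T)).
\]

\begin{theorem}\label{main}
Let $s>3/2$ and $\delta,R>0$. Suppose that
\begin{equation}\label{hyp}
\|\varphi^{(0)}\|_{H^{s+1}}+\|\varphi^{(1)}\|_{H^s}\le R,\qquad \mu-2\HH[\varphi^{(0)}]_x\ge\delta\quad\text{in }\T.
\end{equation}
There is a constant $c>0$, depending only on $s$, such that the following holds with
\begin{equation}\label{time}
T:=\frac{c\,\delta}{R\sqrt{1+\delta+R}}.
\end{equation}
\begin{itemize}
\item[(1)] Problem \eqref{eq}, \eqref{id} has a solution $\varphi\in X_s(T)$, with $\varphi_{tt}\in L^\infty(0,T;H^{s-1})$ and
\[
\mu-2\HH[\varphi]_x\ge\delta/2\quad\text{in }[0,T]\times\T.
\]
Any solution in $X_r(T)$, for any $r>3/2$, coincides with $\varphi$.
\item[(2)] If moreover $\varphi^{(0)}\in H^{\nu+1}$ and $\varphi^{(1)}\in H^\nu$ for some real $\nu>s$, then $\varphi\in X_\nu(T)$ and $\varphi_{tt}\in L^\infty(0,T;H^{\nu-1})$, for the same $T$.
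\end{itemize}
\end{theorem}

\begin{remark}\rm
Theorem 1 of \cite{MST1} follows by taking $s=10$. Indeed $T$ then depends only on $\delta$ and on the norms of the data in $H^{11}\times H^{10}$. For data in $H^{\nu+1}\times H^\nu$, $\nu\ge10$, the solution belongs to the class of \cite{MST1},
\[
L^2(0,T;H^{\nu-1})\cap H^1(0,T;H^{\nu-2})\cap H^2(0,T;H^{\nu-3}),
\]
with two derivatives to spare. It is unique in that class, which is contained in $X_7(T)$. Strong continuity in the top norm, studied in \cite{MST2,MST3}, is not part of that theorem and is not discussed here.
\end{remark}

The proof rests on the choice of unknowns $u=\phi_x$, $v=\phi_t$, in which \eqref{eq} becomes
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=\big(\mu u-\cB(u,u)\big)_x.
\end{equation}
With $u^2$ in place of $\cB(u,u)$, this would be the $p$-system, with sound speed $\sqrt{\mu-2u}$. The symbol of $\cB$ differs from $1$ by at most the ratio of the smaller input frequency to the larger one. Thus $\cB(u,u)-u^2$ gains a derivative, and the usual energy of the $p$-system can be applied to the Galerkin approximations of \eqref{sys}. The linearized operator never has to be inverted, so the loss of derivatives met in \cite{MST1} does not arise.

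Several ingredients come from earlier work. Up to normalization, the symbol of $\cB$ is the surface wave kernel of Hamilton, Il'insky and Zabolotskaya \cite{HIZ} and Al\`\i\ and Hunter \cite{AH}. Hunter \cite{H} solved the first order equation with that kernel by a Galerkin scheme and pointwise bounds on symbols, and our argument is modelled on his. Energies with weight $\mu-2\phi_x$ are used throughout \cite{MST1,MST2,MST3}, and the fact that the nonlocal remainder in \eqref{eq} is of lower order was proved in \cite{MST2} by a study of its kernel. The energy method itself is classical \cite{majda}. What we add is the form \eqref{sys} and the reduction of all the estimates to the single inequality \eqref{key}. No result from these works is used in the proof.

Section \ref{prel} fixes the notation and derives \eqref{sys}. Section \ref{lin} contains the energy identity, and Section \ref{tame} applies it to the Galerkin approximations. Theorem \ref{main} is proved in Section \ref{nl}. The bounds for $\cB$ are collected in Appendix \ref{app}.

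\section{Preliminary results and basic tools}\label{prel}

\subsection{Notations}
Functions on $\T=\mathbb R/2\pi\mathbb Z$ are real valued, and $\int$ denotes the average over $\T$. We write $f=\sum_k\widehat f(k)e^{ikx}$, $\|f\|^2=\int f^2$ and $\|f\|_{H^\sigma}^2=\sum_k(1+|k|)^{2\sigma}|\widehat f(k)|^2$. The Fourier multipliers $\HH$ and $D^\sigma$ have symbols $-i\sgn k$ (with $\sgn0=0$) and $|k|^\sigma$. In particular $\HH^2f=-f$ if $f$ has zero mean. The orthogonal projection on the frequencies $|k|\le N$ is $P_N$. We also use
\[
\|f\|_\sigma:=\|D^\sigma f\|,\qquad \|f\|_*:=\sum_k|k|\,|\widehat f(k)|.
\]
If $f$ has zero mean and $s>3/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sob}
\max\{\|f\|_{L^\infty},\|f_x\|_{L^\infty}\}\le\|f\|_*\le\kappa\|f\|_s,\qquad\kappa=\kappa(s).
\end{equation}

\subsection{The quadratic term}
Define
\[
\widehat{\cB(f,g)}(n):=\sum_{k+\ell=n}\theta(k,\ell)\widehat f(k)\widehat g(\ell),\qquad
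\theta(k,\ell):=\begin{cases}1&\text{if }k\ell\ge0,\\[2pt] 1-\dfrac{\min\{|k|,|\ell|\}}{\max\{|k|,|\ell|\}}&\text{if }k\ell<0.\end{cases}
\]
Since $\theta(k,\ell)=\theta(\ell,k)=\theta(-k,-\ell)$, the form $\cB$ is symmetric and real valued. Apart from these symmetries, the estimates use only that
\begin{equation}\label{key}
0\le\theta\le1,\qquad (1-\theta)\max\{|k|,|\ell|\}\le\min\{|k|,|\ell|\}.
\end{equation}

\begin{lemma}\label{ident}
Let $\varphi\in H^{r+1}$ with $r>3/2$, and $\phi=\HH[\varphi]$. Then
\[
\HH\Big[\frac12\HH[\phi^2]_{xx}+\phi\varphi_{xx}\Big]=-\cB(\phi_x,\phi_x).
\]
\end{lemma}

\begin{proof}
Since $\varphi_{xx}=-\HH[\phi_{xx}]$, the left-hand side is $-\frac12(\phi^2)_{xx}-\HH[\phi\,\HH[\phi_{xx}]]$. After symmetrization in $k,\ell$, its $n$-th Fourier coefficient is the absolutely convergent sum
\[
\sum_{k+\ell=n}\frac12\Big(n^2-(k|k|+\ell|\ell|)\sgn n\Big)\widehat\phi(k)\widehat\phi(\ell).
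\]
Only $k\ell\ne0$ contributes, because $\phi$ has zero mean. If $k\ell>0$, the factor in front of $\widehat\phi(k)\widehat\phi(\ell)$ equals $\frac12(n^2-k^2-\ell^2)=k\ell$. If $k\ell<0$ and, say, $|k|\le|\ell|$, it equals
\[
\tfrac12(n^2+k^2-\ell^2)=k\ell+k^2=k\ell\,(1-|k|/|\ell|).
\]
In both cases it is $k\ell\,\theta(k,\ell)$, and $k\ell\,\widehat\phi(k)\widehat\phi(\ell)=-\widehat{\phi_x}(k)\widehat{\phi_x}(\ell)$.
\end{proof}

\subsection{An equivalent formulation of the problem}\label{equiv}
Let $\varphi\in X_r(T)$ with $r>3/2$. Equation \eqref{eq}, understood in the sense of distributions, holds if and only if its mean and its Hilbert transform hold. The first of these says that $\int\varphi$ is an affine function of $t$. By Lemma \ref{ident}, the second is
\[
\phi_{tt}=\big(\mu\phi_x-\cB(\phi_x,\phi_x)\big)_x.
\]
Hence every solution $\varphi\in X_r(T)$ of \eqref{eq}, \eqref{id} gives a zero mean solution $(u,v)=(\phi_x,\phi_t)\in L^\infty(0,T;H^r)^2$ of \eqref{sys} with data
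\begin{equation}\label{data}
u_0=\HH[\varphi^{(0)}]_x,\qquad v_0=\HH[\varphi^{(1)}],
\end{equation}
and $\varphi$ is recovered from it by
\begin{equation}\label{back}
\varphi(t)=\varphi^{(0)}+t\,\widehat{\varphi^{(1)}}(0)-\int_0^t\HH[v(\tau)]\,d\tau.
\end{equation}
Conversely, let $(u,v)\in L^\infty(0,T;H^r)^2$ be a zero mean solution of \eqref{sys}, \eqref{data}, and define $\varphi$ by \eqref{back}. Then $\HH[\varphi]_t=v$ and $\HH[\varphi]_x=u_0+\int_0^tv_x\,d\tau=u$. So $\varphi$ belongs to $X_r(T)$ and solves \eqref{eq}, \eqref{id}. Moreover $\varphi_{tt}=-\HH[v_t]\in L^\infty(0,T;H^{r-1})$, by \eqref{sys} and \eqref{A3}.

It is therefore enough to study \eqref{sys}, \eqref{data}.

\section{The linear energy identity}\label{lin}

The next identity serves both for the higher order bounds and for uniqueness.

\begin{lemma}\label{energy}
Let $P$ be either $P_N$ or the identity, and let $a$ be Lipschitz continuous on $[0,T]\times\T$. Suppose that $w,z,g\in L^\infty(0,T;H^1)$ satisfy
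\begin{equation}\label{linsys}
w_t=z_x,\qquad z_t=P(aw+g)_x,\qquad Pz=z.
\end{equation}
Then $\int(z^2+aw^2)$ is a Lipschitz function of $t$, and almost everywhere
\[
\frac d{dt}\int(z^2+aw^2)=\int a_tw^2+2\int zg_x.
\]
\end{lemma}

\begin{proof}
By \eqref{linsys}, $w$ and $z$ are Lipschitz in time with values in $L^2$. As $P$ is self-adjoint and $Pz=z$,
\[
\int zz_t=\int z(aw+g)_x=-\int aww_t+\int zg_x.\qedhere
\]
\end{proof}

\section{Tame estimate for the Galerkin approximations}\label{tame}

Consider the system
\begin{equation}\label{gal}
u_t=v_x,\qquad v_t=P_N\big(\mu u-\cB(u,u)\big)_x,\qquad (u,v)_{|t=0}=(P_Nu_0,P_Nv_0)
\end{equation}
for zero mean trigonometric polynomials $u,v$ of degree at most $N$. It is an ordinary differential equation with a polynomial vector field, so it has a smooth solution which can be continued as long as it stays bounded. For $\sigma\ge1$ put
\[
a:=\mu-2u,\qquad E_\sigma:=\int\Big((D^\sigma v)^2+a\,(D^\sigma u)^2\Big).
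\]

\begin{proposition}\label{proptame}
Let $s>3/2$ and $\sigma\ge1$. At any time at which $a\ge\delta/2$ in $\T$,
\begin{equation}\label{coerc}
\|v\|_\sigma^2+\frac\delta2\|u\|_\sigma^2\le E_\sigma
\end{equation}
and
\begin{equation}\label{tameest}
\frac{dE_\sigma}{dt}\le\frac{K_\sigma}{\delta}\,E_s^{1/2}E_\sigma,
\end{equation}
where $K_\sigma>0$ depends only on $\sigma$ and $s$.
\end{proposition}

\begin{proof}
Inequality \eqref{coerc} is clear. The functions $w=D^\sigma u$, $z=D^\sigma v$ solve \eqref{linsys} with $P=P_N$ and
\[
g=2uD^\sigma u-D^\sigma\cB(u,u).
\]
Since $a_t=-2v_x$, Lemma \ref{energy} together with \eqref{A2} and \eqref{sob} gives
\[
\frac{dE_\sigma}{dt}\le2\kappa\|v\|_s\|u\|_\sigma^2+2\kappa C_\sigma\|u\|_s\|u\|_\sigma\|v\|_\sigma.
\]
Using \eqref{coerc} at the orders $\sigma$ and $s$, we obtain \eqref{tameest} with $K_\sigma=4\kappa(1+C_\sigma)$.
\end{proof}

\section{The nonlinear problem}\label{nl}

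\subsection{Uniform bounds}\label{unif}
The time \eqref{time} increases with $\delta$. In proving existence we may therefore assume that $\delta=\min_\T(\mu-2u_0)$. By \eqref{hyp} we have $\|u_0\|_s,\|v_0\|_s\le R$, and then \eqref{sob} yields $\mu-2u_0\le\delta+4\kappa R$. Since $P_Nu_0\to u_0$ uniformly, for all large $N$ the solution of \eqref{gal} satisfies
\[
\tfrac34\delta\le a(0,\cdot)\le2\delta+4\kappa R,\qquad E_s(0)\le M^2:=(2+4\kappa)(1+\delta+R)R^2.
\]
Set
\[
T:=\frac{\varepsilon\delta}M,\qquad\varepsilon:=\min\Big\{\frac1{2K_s},\frac1{32\kappa}\Big\}.
\]
This is \eqref{time} with $c=\varepsilon/\sqrt{2+4\kappa}$.

Let $[0,\tau]\subset[0,T]$ be an interval on which the solution exists and
\begin{equation}\label{boot}
a\ge\delta/2,\qquad E_s\le4M^2.
\end{equation}
On this interval, \eqref{tameest} and Gronwall's lemma give
\begin{equation}\label{gron}
E_\sigma(t)\le e^{2K_\sigma\varepsilon}E_\sigma(0)\qquad\text{for every }\sigma\ge1,
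\end{equation}
while $|a_t|=2|v_x|\le2\kappa\|v\|_s\le4\kappa M$. Consequently
\[
a\ge\tfrac34\delta-4\kappa\varepsilon\delta\ge\tfrac58\delta,\qquad E_s\le eM^2.
\]
Both bounds in \eqref{boot} are thus strictly improved, and by \eqref{coerc} they keep the solution bounded. By continuity, the solution exists and satisfies \eqref{boot}, \eqref{gron} on all of $[0,T]$.

Denote it by $(u^N,v^N)$. If $\nu\ge s$ and $u_0,v_0\in H^\nu$, then $E_\nu(0)$ is bounded independently of $N$. So \eqref{coerc} and \eqref{gron} give
\begin{equation}\label{bounds}
\sup_N\,\sup_{[0,T]}\big(\|u^N\|_\nu+\|v^N\|_\nu\big)<\infty,\qquad \mu-2u^N\ge\delta/2\quad\text{in }[0,T]\times\T.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
\emph{Existence and regularity.} By \eqref{bounds} with $\nu=s$, \eqref{gal} and \eqref{A3}, the sequence $(u^N,v^N)$ is bounded in $H^s$ and its time derivative is bounded in $L^2$, uniformly on $[0,T]$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $(u,v)$ in $C([0,T];L^2)^2$. By interpolation it converges in $C([0,T];H^1)^2$, hence uniformly on $[0,T]\times\T$.

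Since $|\widehat{\cB(f,g)}(n)|\le\|f\|\,\|g\|$, we can pass to the limit in each Fourier coefficient of \eqref{gal}, integrated in time. Thus $(u,v)$ is a zero mean solution of \eqref{sys}, \eqref{data}, and $\mu-2u\ge\delta/2$. By \eqref{bounds} and Fatou's lemma, $u,v\in L^\infty(0,T;H^\nu)$ for every $\nu\ge s$ such that $u_0,v_0\in H^\nu$. In view of Section \ref{equiv}, this proves statement (2) and all of statement (1) except uniqueness.

\smallskip
\emph{Uniqueness.} Let $(\tilde u,\tilde v)\in L^\infty(0,T;H^r)^2$, $r>3/2$, be another zero mean solution of \eqref{sys}, \eqref{data}. No sign condition is imposed on it. Put
\[
w=u-\tilde u,\qquad z=v-\tilde v,\qquad f=u+\tilde u=2u-w.
\]
As $\cB(u,u)-\cB(\tilde u,\tilde u)=\cB(f,w)$, the pair $(w,z)$ solves \eqref{linsys} with $P$ the identity and
\[
a=\mu-2u\ge\delta/2,\qquad g=w^2+\big(fw-\cB(f,w)\big).
\]
The coefficient $a$ is Lipschitz, because $a_t=-2v_x$ and $a_x=-2u_x$ are bounded. By \eqref{sob} and \eqref{A1},
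\[
\|g_x\|\le2\big(\|w\|_*+\|f\|_*\big)\|w\|\le C\|w\|.
\]
Lemma \ref{energy} now shows that $F=\int(z^2+aw^2)\ge\|z\|^2+\frac\delta2\|w\|^2$ satisfies $F'\le C'F$. Since $F(0)=0$, we get $w=z=0$. By \eqref{back}, the corresponding solutions of \eqref{eq}, \eqref{id} coincide. \qed

\appendix
\section{Some commutator and product estimates}\label{app}

\begin{lemma}\label{bil}
Let $\sigma\ge1$. There is a constant $C_\sigma$ such that, for all zero mean $f,g$ for which the right-hand sides are finite,
\begin{align}
\|(fg-\cB(f,g))_x\|&\le2\|f\|_*\|g\|,\label{A1}\\
\|(D^\sigma\cB(f,f)-2fD^\sigma f)_x\|&\le C_\sigma\|f\|_*\|f\|_\sigma,\label{A2}\\
\|\cB(f,f)\|_\sigma&\le C_\sigma\|f\|_*\|f\|_\sigma.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Write $n=k+\ell$, with $k,\ell\ne0$. The left-hand sides are the $L^2$ norms of bilinear expressions whose symbols are, up to a factor $i$,
\[
m_1=n(1-\theta),\qquad m_2=n\big(\theta|n|^\sigma-|k|^\sigma-|\ell|^\sigma\big),\qquad m_3=\theta|n|^\sigma.
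\]
By Parseval's identity and Young's inequality $\ell^1*\ell^2\subset\ell^2$, it suffices to show that
\[
|m_1|\le2|k|,\qquad |m_2|+|m_3|\le C\big(|k|\,|\ell|^\sigma+|\ell|\,|k|^\sigma\big),
\]
with $C$ depending only on $\sigma$.

The bound for $m_1$ follows from \eqref{key} and $|n|\le2\max\{|k|,|\ell|\}$. Since $m_2$ and $m_3$ are symmetric, we may assume $1\le|k|\le|\ell|$. Then $|n|\le2|\ell|$, so that $|m_3|\le2^\sigma|k|\,|\ell|^\sigma$. Finally, $\big||n|-|\ell|\big|\le|k|$, and the mean value theorem and \eqref{key} give
\begin{align*}
\big|\theta|n|^\sigma-|k|^\sigma-|\ell|^\sigma\big|
&\le\theta\,\big||n|^\sigma-|\ell|^\sigma\big|+(1-\theta)|\ell|^\sigma+|k|^\sigma\\
&\le(\sigma2^{\sigma-1}+2)\,|k|\,|\ell|^{\sigma-1}.
\end{align*}
Multiplying by $|n|\le2|\ell|$ gives the bound for $m_2$.
\end{proof}

\end{document}
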